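\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Anisotropic compressed sensing without dual certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse vector can be recovered from few random inner products by
$\ell_1$-minimization. Kueng and Gross proved that this remains true
for anisotropic measurement ensembles, at the cost of one factor of a
condition number in the sampling rate. We give a short, elementary
proof of their theorem. It follows the minimum of a strongly convex
function over the error vectors that have not yet been ruled out. New
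measurements push this minimum up, and since the function is bounded,
soon no error vector is left. There is no dual certificate and no
golfing scheme, and the only tail bound is Markov's inequality. The
argument also improves the constant and the dependence on the failure
probability. It needs only one of the two incoherence conditions of
the original theorem, which answers a question of Kueng and Gross.
\end{abstract}

\section{Introduction and Results}

Compressed sensing asks how many linear measurements are needed to
reconstruct a vector $x\in\CC^n$ that is \emph{$s$-sparse}, that is,
has at most $s$ non-zero entries. For a fixed $x$ and random Fourier
measurements, $O(s\log n)$ are enough \cite{CRT}. Cand\`es and Plan
\cite{CP} extended this to all incoherent isotropic ensembles, and
Kueng and Gross \cite{KG} removed the assumption of isotropy. The
purpose of this paper is to give a simpler proof of the last result.

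The setting is as follows. Throughout, $n\geq2$, $1\leq s\leq n$, and
logarithms are natural. Let $a_1,\dots,a_m$ be independent copies of a
random vector $a\in\CC^n$, and let $A$ be the matrix with rows
$a_k^*/\sqrt m$. We say that $x$ is \emph{recovered} if it is the only
solution of
\begin{equation}\label{eqn:l1}
  \min_{y\in\CC^n}\|y\|_1\quad\text{subject to}\quad Ay=Ax.
\end{equation}
Two assumptions on the ensemble are made in \cite{KG}.

\begin{description}
\item[Completeness]
The matrix $\Sigma=\EE[aa^*]^{1/2}$ is invertible. Write $\kappa$ for
its condition number and put $X=\Sigma^{-2}$. Multiplying $a$ by a
constant does not affect \eqref{eqn:l1}, and the scale is fixed by
\begin{equation}\label{eqn:scale}
  \lambda_{\max}(\Sigma)\,\lambda_{\min}(\Sigma)=1.
\end{equation}
At this scale the operator norm of $X$ is
$\|X\|=\lambda_{\min}(\Sigma)^{-2}=\kappa$.

\item[Incoherence]
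There is a number $\mu$ such that, almost surely,
\begin{equation}\label{eqn:incoherence}
  \|a\|_\infty^2\leq\mu
  \qquad\text{and}\qquad
  \|Xa\|_\infty^2\leq\mu.
\end{equation}
\end{description}

The result to be reproved is:

\begin{theorem}[{\cite[Theorem 2]{KG}}]\label{thm:KG}
There is an absolute constant $C$ with the following property. For a
complete ensemble obeying \eqref{eqn:scale} and
\eqref{eqn:incoherence}, and for $\omega\geq1$, any fixed $s$-sparse
$x\in\CC^n$ is recovered with probability at least
$1-\mathrm e^{-\omega}$ whenever
\[
  m\geq C\kappa\mu\,\omega^2s\log n.
\]
\end{theorem}

The constant obtained in \cite{KG} is $18044$, or $228$ for large $n$
and $s$. We prove the following statement, in which $P_T$ denotes the
projection onto the coordinates in $T$.

\begin{theorem}[Main Theorem]\label{thm:main}
Suppose that $\EE[aa^*]$ has an inverse $X$ and that
$\|a\|_\infty^2\leq\mu$ almost surely. Let $x\in\CC^n$ vanish outside
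a set $T$ of $s$ coordinates, and put $\kappa_T=\|P_TXP_T\|$. Then,
for every $m\geq1$,
\[
  \Pr(x\text{ is not recovered})
  \leq 2ns(s+1)\exp\Big(-\frac{m}{10\,\kappa_T\mu s}\Big).
\]
\end{theorem}

Since $2ns(s+1)\leq3n^3\leq n^5$, the failure probability is at most
$\mathrm e^{-\omega}$ as soon as
\begin{equation}\label{eqn:rate}
  m\geq10\,\kappa_T\mu s\,(\omega+5\log n).
\end{equation}
Under \eqref{eqn:scale} we have $\kappa_T\leq\|X\|=\kappa$. For
$\omega\geq1$ we also have $\omega+5\log n\leq6.5\,\omega\log n$,
because $\log n>2/3$. Hence \emph{Theorem~\ref{thm:main} implies
Theorem~\ref{thm:KG}, with $C=65$.}

\subsection{Improvements}

Nothing in this subsection is needed for the proof.

The rate \eqref{eqn:rate} has $\omega+\log n$ where
Theorem~\ref{thm:KG} has $\omega^2\log n$. Moreover, the second
condition in \eqref{eqn:incoherence} is absent from
Theorem~\ref{thm:main}. Whether it can be dropped was posed as an open
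problem in \cite[Section 4]{KG}. The two bounds that avoid it in
\cite[Proposition 5]{KG} cost an extra factor of $s$ or a commutator
term. Both follow from \eqref{eqn:rate}.

Theorem~\ref{thm:main} also gives the refinement by sparse condition
numbers in \cite[Theorem 4]{KG}. Let $\lambda_{\max}(s,M)$ and
$\lambda_{\min}(s,M)$ be the extreme values of $\|Mv\|_2$ over
$s$-sparse unit vectors $v$, let $\operatorname{cond}(s,M)$ be their
ratio, and set
\[
  \kappa_s=\max\{\operatorname{cond}(s,\Sigma),
                 \operatorname{cond}(s,\Sigma^{-1})\}.
\]
The proof in \cite{KG} rescales the ensemble and then uses the
inequality $\kappa_T\leq\kappa_s$ (see Lemmas 9--12 there). At any
scale where this inequality holds, \eqref{eqn:rate} shows that
\[
  m\geq65\,\kappa_s\mu\,\omega s\log n
\]
measurements suffice for $\omega\geq1$. Such a scale always exists: if
$\lambda_{\max}(s,\Sigma^{-1})\lambda_{\min}(s,\Sigma^{-1})=1$, then
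$\kappa_T\leq\lambda_{\max}(s,\Sigma^{-1})^2
=\operatorname{cond}(s,\Sigma^{-1})\leq\kappa_s$.
Here $\mu$ is to be evaluated after the rescaling.\footnote{%
One cannot keep the scale \eqref{eqn:scale} in this refinement. Put
$\epsilon=(8m)^{-1/2}$ and $N=16m^2$. Let $a$ consist of the $N+1$
pairs $\epsilon^{-1/2}(g_j/2+\epsilon\xi_j,\;g_j)$, where all
$g_j,\xi_j$ are independent uniform signs. The $2\times2$ blocks of
$\EE[aa^*]$ are equal and have determinant one, so \eqref{eqn:scale}
holds. The vector $Xa$ consists of the pairs
$\epsilon^{-1/2}(\xi_j,\;\epsilon g_j-\xi_j/2)$, so $\mu=1/\epsilon$,
and $\kappa_1=(1/4+\epsilon^2)^{-1/2}\leq2$. Thus
$\kappa_1\mu\log n=o(m)$. Up to a common factor, the first two columns
of $A$ satisfy $c_1=c_2/2+\epsilon\xi$ for a sign vector $\xi$, and $N$
other columns form a matrix $G$ of independent signs. Since
$\EE\|GG^*/N-I\|_F^2\leq1/16$, we have $GG^*\succeq(N/2)I$ with
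probability at least $3/4$. In that case $\xi=Gy$ for some $y$ with
$\|y\|_1\leq\sqrt N\|y\|_2\leq\sqrt{2m}=1/(2\epsilon)$, and so $x=e_1$
is not recovered.}

\section{Relation with previous work and history}

The Fourier theorem of Cand\`es, Romberg and Tao \cite{CRT} was proved
by constructing a dual certificate and controlling it through
combinatorial moment estimates. The golfing scheme of Gross
\cite{Gross} gave an easier construction, and it is the method of
\cite{CP}, of \cite{KG} and of the textbook account
\cite[Chapter 12]{FR}. Every earlier proof known to us of a bound of
order $s\log n$ for general incoherent ensembles and arbitrary fixed
signs goes this way, even in the isotropic case. In \cite{KG} it
requires matrix and vector Bernstein inequalities, four concentration
lemmas, an inexact duality lemma, and a recursion over batches of
unequal size in which failed batches are drawn again.

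A second line of work proves recovery of all sparse vectors at once.
For anisotropic bounded rows, see Rudelson and Zhou \cite{RZ} and
Brugiapaglia, Dirksen, Jung and Rauhut \cite{BDJR}. These results need
no bound on $Xa$, but they carry additional logarithmic factors. Some
such loss is unavoidable for uniform recovery \cite{BLLMR}, so that
route cannot give Theorem~\ref{thm:KG}.

The ingredients of our argument have the following origins. Proving
recovery by showing that $\ker A$ misses the descent cone is standard
for Gaussian and related ensembles; see \cite{CRPW,Tropp}. Charging
each violated constraint to a bounded convex potential is the idea
behind Bregman's projection method \cite{Bregman} and behind mistake
bounds in online learning \cite{Littlestone,SS}. In particular, Li and
Long \cite{LL} follow the norm of the smallest hypothesis consistent
with the data. Bounding the expected progress of a random row by the
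smallest eigenvalue is the key step in the analysis of the randomized
Kaczmarz method by Strohmer and Vershynin \cite{SV}. Shifted entropies
like the function $\psi$ below are known regularizers \cite{BCN,SSA},
and we verify strong convexity by the usual Cauchy--Schwarz proof of
Pinsker's inequality. Within compressed sensing, the closest work in
spirit that we know is that of Burstein, Iosevich and Krause
\cite{BIK}. They use an entropy potential to count approximants, and
obtain the restricted isometry property for flat unitary matrices from
$O(s\log(2s)\log(2\mathrm en/s))$ rows.

We have not found these ideas used before to prove exact recovery at
the rate $s\log n$. Two devices make this possible:
\begin{itemize}
\item
Up to scalar multiples, the descent cone is covered by $s+1$
\emph{bounded convex} sets. This replaces the duality lemma and the
matrix concentration estimate on the support.
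\item
The potential is quadratic on the support and entropic off it. Its
minimum first grows linearly until it exceeds $\log n$, and then
geometrically over a range of size $s$. The costs $\log n$ and
$\log s$ are therefore added, not multiplied, and no schedule of
batches or step sizes has to be chosen.
\end{itemize}

\section{Proof}

The proof is self-contained and uses none of the results cited above.

\subsection{Notation}

We write $\ip vw=v^*w$, $h_T=P_Th$ and $h_{T^c}=h-h_T$. The standard
basis vectors are $e_1,\dots,e_n$. The letter $z$ stands for a vector
supported on $T$ with $\|z\|_2=\sqrt s$. For such a vector, let
\[
  D_z=\big\{h\in\CC^n:\ \ip zh=1,\ \ \|h_T\|_2\leq1,\ \
  \|h_{T^c}\|_1\leq1\big\}.
\]
This set is compact and convex, and it contains $z/s$. The
\emph{potential} is
\[
  f(h)=u(h)+\sum_{j\notin T}\psi(|h_j|),
  \quad\text{where}\quad
  u(h)=s\|h_T\|_2^2,\quad
  \psi(t)=\int_0^t\log(1+nr)\,\mathrm dr.
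\]

\subsection{Fundamental estimates}

\begin{lemma}[One measurement]\label{lem:one}
Every $h\in D_z$ satisfies
\[
  1\leq u(h)\leq s,\qquad
  \|h\|_1^2\leq4u(h),\qquad
  \EE|\ip ah|^2\geq\frac{u(h)}{\kappa_Ts}.
\]
\end{lemma}

\begin{proof}
First, $1=|\ip z{h_T}|^2\leq s\|h_T\|_2^2\leq s$. Consequently
$\|h\|_1\leq\sqrt{u(h)}+1\leq2\sqrt{u(h)}$. Finally,
\[
  \|h_T\|_2^4=|\ip{\Sigma^{-1}h_T}{\Sigma h}|^2
  \leq\ip{h_T}{Xh_T}\,\|\Sigma h\|_2^2
  \leq\kappa_T\|h_T\|_2^2\;\EE|\ip ah|^2.\qedhere
\]
\end{proof}

\begin{lemma}[The potential]\label{lem:potential}
On $D_z$ we have $u\leq f\leq u+\log n$. If $h$ minimizes $f$ over a
convex set $S\subseteq D_z$, then
\begin{equation}\label{eqn:convex}
  f(h')\geq f(h)+\tfrac15\|h'-h\|_1^2
  \qquad\text{for all }h'\in S.
\end{equation}
\end{lemma}

\begin{proof}
Concavity of the logarithm gives $\psi(1)\leq\log(1+n/2)\leq\log n$.
As $\psi$ is convex, $0\leq\psi(t)\leq t\log n$ on $[0,1]$. The first
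claim now follows from $\|h_{T^c}\|_1\leq1$.

Consider $w\mapsto\psi(|w|)$ on $\CC=\RR^2$. At $|w|=t>0$, the radial
and tangential eigenvalues of its Hessian are
\[
  \psi''(t)=\frac1{t+1/n}
  \qquad\text{and}\qquad
  \frac{\psi'(t)}t=\frac{\log(1+nt)}t\geq\frac1{t+1/n}.
\]
As $t\to0$, both tend to $n$ and the gradient tends to $0$, so the
function is $C^2$ at the origin as well. Hence the second derivative
of $f$ at a point $g\in D_z$ in a direction $d\in\CC^n$ is at least
\[
  \sum_{j\in T}\frac{|d_j|^2}{1/(2s)}
  +\sum_{j\notin T}\frac{|d_j|^2}{|g_j|+1/n}
  \;\geq\;\frac25\|d\|_1^2.
\]
The last step is Cauchy--Schwarz, since the denominators add up to at
most $\frac12+1+1$. Take $d=h'-h$. By minimality, the first derivative
of $f$ at $h$ in this direction is non-negative, and Taylor's formula
gives \eqref{eqn:convex}.
\end{proof}

\subsection{Convex geometry}

Choose $\sigma$ supported on $T$ with $|\sigma_i|=1$ and
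$x_i=\sigma_i|x_i|$ for all $i\in T$. Let
\[
  Z=\{\sigma\}\cup\{\sqrt s\,e_i:\ i\in T\}.
\]
This set has at most $s+1$ elements. Each is supported on $T$ and has
Euclidean norm $\sqrt s$.

\begin{lemma}[Covering]\label{lem:cover}
If $x$ is not recovered, then $\ker A$ meets $D_z$ for some $z\in Z$.
\end{lemma}

\begin{proof}
There is a non-zero $h\in\ker A$ with
\[
  \|x\|_1\geq\|x+h\|_1
  \geq\operatorname{Re}\ip\sigma{x+h}+\|h_{T^c}\|_1
  \geq\|x\|_1-|\ip\sigma h|+\|h_{T^c}\|_1.
\]
Thus $\|h_{T^c}\|_1\leq|\ip\sigma h|$. Also,
$\|h_T\|_2\leq\max_{i\in T}|\ip{\sqrt s\,e_i}h|$. Pick $z\in Z$ for
which $|\ip zh|$ is largest. This number bounds both $\|h_{T^c}\|_1$
and $\|h_T\|_2$. It is therefore non-zero, and
$h/\ip zh\in D_z\cap\ker A$.
\end{proof}

\subsection{Growth of the potential}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:cover}, the next
lemma, and a union bound over $z\in Z$.

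\begin{lemma}\label{lem:growth}
For each fixed $z$,
\[
  \Pr(D_z\cap\ker A\neq\emptyset)
  \leq2ns\exp\Big(-\frac m{10\,\kappa_T\mu s}\Big).
\]
\end{lemma}

\begin{proof}
Discarding a null event, assume that $\|a_k\|_\infty^2\leq\mu$ for all
$k$. For $0\leq k\leq m$ let
\[
  S_k=\{h\in D_z:\ \ip{a_i}h=0\text{ for all }i\leq k\}.
\]
These compact convex sets decrease from $S_0=D_z$ to
$S_m=D_z\cap\ker A$. Let $v_k$ be the minimizer of $f$ on $S_k$, which
is unique by \eqref{eqn:convex}. If $S_k$ is empty, put $v_k=z/s$. In
both cases $v_k$ lies in $D_z$ and depends only on
$a_1,\dots,a_k$.\footnote{The dependence is measurable. The set of
$(a_1,\dots,a_k)$ with $S_k\neq\emptyset$ is closed. On it, $v_k$ is
the limit as $t\to\infty$ of the unique minimizer of
$f(h)+t\sum_{i\leq k}|\ip{a_i}h|^2$ over $D_z$, and this minimizer is
continuous in the $a_i$.} Define
\[
  Y_k=\frac{|\ip{a_k}{v_{k-1}}|^2}{5\mu\,u(v_{k-1})},
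  \qquad
  W_k=\prod_{i=1}^k(1+Y_i),\qquad W_0=1.
\]

\emph{The product $W_m$ is usually large.}
Since $a_k$ is independent of $a_1,\dots,a_{k-1}$, Lemma~\ref{lem:one}
gives
\[
  0\leq Y_k\leq1,\qquad
  \EE[Y_k\mid a_1,\dots,a_{k-1}]\geq\frac1{5\kappa_T\mu s}.
\]
Using $1/(1+y)\leq1-y/2$ on $[0,1]$ and conditioning successively, we
obtain
\begin{equation}\label{eqn:moment}
  \EE[1/W_m]\leq\Big(1-\frac1{10\,\kappa_T\mu s}\Big)^m
  \leq\exp\Big(-\frac m{10\,\kappa_T\mu s}\Big).
\end{equation}

\emph{If $S_m\neq\emptyset$, then $W_m\leq2ns$.}
This step is deterministic. Write $f_k=f(v_k)$. For $1\leq k\leq m$ we
have $v_k\in S_{k-1}$ and $\ip{a_k}{v_k}=0$, so \eqref{eqn:convex}
yields
\begin{equation}\label{eqn:step}
  f_k-f_{k-1}
  \geq\frac{\|v_k-v_{k-1}\|_1^2}5
  \geq\frac{|\ip{a_k}{v_k-v_{k-1}}|^2}{5\mu}
  =Y_k\,u(v_{k-1}).
\end{equation}
We may assume $W_m\geq n$. Let $l\geq1$ be the first index with
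$W_l\geq n$, so that $W_l\leq2W_{l-1}\leq2n$. Up to time $l$, insert
$u\geq1$ into \eqref{eqn:step}. As $f_0\geq1$, this gives
\[
  f_l\geq1+\sum_{k=1}^lY_k\geq1+\log W_l\geq1+\log n.
\]
After time $l$, insert $u\geq f-\log n$ instead. This gives
\[
  f_k-\log n\geq(1+Y_k)(f_{k-1}-\log n).
\]
Together,
\[
  s\geq u(v_m)\geq f_m-\log n
  \geq\frac{W_m}{W_l}\,(f_l-\log n)\geq\frac{W_m}{2n},
\]
as claimed.

By Markov's inequality,
$\Pr(S_m\neq\emptyset)\leq\Pr(W_m\leq2ns)\leq2ns\,\EE[1/W_m]$, and
\eqref{eqn:moment} completes the proof.
\end{proof}

\section{Conclusion and Outlook}

The theorem of Kueng and Gross, and with it the isotropic $s\log n$
bound, follows from strong convexity and Markov's inequality. The
ensemble enters only through a bound on the entries of $a$ and a lower
bound on $\EE|\ip ah|^2$. The matrix $X$ is never applied to a
measurement vector, which is why the second incoherence condition
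disappears.

Like Theorem~\ref{thm:KG}, our result concerns one fixed vector and
exact data. We have not treated noise. It would be interesting to know
whether the same argument gives good stability estimates, and whether
a spectral version of the potential can replace the golfing scheme in
low-rank matrix recovery.

\end{document}
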